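\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{teos}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dhef}[teo]{Definition}
\newtheorem{exe}[teo]{Example}
\newtheorem{oss}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shJ}{\mathcal{J}}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Art}{\mathbf{Art}}
\newcommand{\hil}{H_{(h,g)}}

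\begin{document}

\title{Dolbeault algebras and deformations of holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Iacono's theorem that an explicit
differential graded Lie algebra, built from the graph, controls the
infinitesimal deformations of a holomorphic map of complex manifolds.
The deformed map is given by a closed formula, and the bijection is
obtained by computing the orbit and the stabilizer of one ideal.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short and self-contained proof
of the main theorem of D.~Iacono's paper \cite{Ia08}, which exhibits a
differential graded Lie algebra (DGLA) controlling the deformations of
a holomorphic map.

Let $f:X\to Y$ be such a map, and let $\Def(f)$ be the functor of its
infinitesimal deformations, where $X$, $Y$ and $f$ all vary. The
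classical theory is due to E.~Horikawa \cite{Ho}. For a submanifold of
a fixed manifold, a controlling DGLA was found by M.~Manetti
\cite{Ma07}. Iacono extended his construction to maps by means of the
graph $\Gamma\subset Z=X\times Y$. Writing $KS$ for the
Kodaira--Spencer algebra, set
\begin{equation}\label{eq data}
\begin{gathered}
M=KS_Z,\qquad N=KS_X\times KS_Y,\\
L=\ker\bigl(KS_Z\to A^{0,*}_\Gamma(N_{\Gamma|Z})\bigr).
\end{gathered}
\end{equation}
Let $h:L\to M$ be the inclusion and $g:N\to M$ the sum of the two
pull-backs. The pair $(h,g)$ has a deformation functor $\Def_{(h,g)}$,
recalled in Section~\ref{sec pair}, and a homotopy fibre product
\begin{equation}\label{eq H}
\hil=\{(l,n,\zeta)\in L\times N\times M[t,dt]\mid
\zeta(0)=g(n),\ \zeta(1)=h(l)\}.
\end{equation}
The following are Theorems 5.11 and 6.19 of \cite{Ia08}. They are
stated there for compact manifolds; we shall not need compactness.

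\begin{teos}[A]
For every holomorphic map $f$ of complex manifolds, the functors
$\Def_{(h,g)}$ and $\Def(f)$ are isomorphic.
\end{teos}

\begin{teos}[B]
For every holomorphic map $f$ of complex manifolds, the functors
$\Def_{\hil}$ and $\Def(f)$ are isomorphic.
\end{teos}

In \cite{Ia08}, following \cite{Ma07}, Theorem A is proved by
constructing a holomorphic ideal sheaf on a deformation of $Z$. One
shows that this ideal is flat and that the resulting transformation is
injective, and then obtains surjectivity by comparing tangent and
obstruction spaces with those of Horikawa. Theorem B is deduced by
transferring an $L_\infty$ structure to a mapping cone, as in
\cite{FM}; the thesis \cite{Ia06} uses extended deformation functors
instead. The graph approach also appears in the monograph \cite{Ma22},
with whose text we have not made a detailed comparison. Nowadays one
can replace the transfer by descent of Deligne groupoids
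\cite{Hi,FIM}, as is done in \cite{IM} for morphisms of sheaves. That
route still requires identifying the deformations of $X$, of $Y$, of
$Z$ and of the pair $(Z,\Gamma)$ with the corresponding Deligne
groupoids.

Our proof separates the choice of a deformed map from the equation
saying that it is holomorphic. Without the equation, a deformed map is
a homomorphism of Dolbeault algebras, which we call a \emph{lifting}
of $f$. We show that the liftings of $f$ over an Artin ring $(A,\m)$
form the homogeneous space
$\exp(M^0\otimes\m)/\exp(L^0\otimes\m)$. If $F=(\id,f):X\to Z$ and
$p,q$ are the projections of $Z$, the coset of $\sigma$ corresponds to
\begin{equation}\label{eq formula}
\Phi_\sigma=(F^*\sigma^{-1}p^*)^{-1}\,F^*\sigma^{-1}q^*.
\end{equation}
The Maurer--Cartan condition for $(h,g)$ says precisely that
$\Phi_\sigma$ commutes with the deformed $\debar$ operators, and
Theorem A follows. Thus neither $Z$ nor $\Gamma$ is ever deformed as a
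complex space, no ideal has to be proved flat, and no tangent or
obstruction space is computed. Theorem B then follows from a change of
variable in the gauge group, without $L_\infty$-algebras or descent
theorems. The explicit higher brackets found in \cite{Ia08} are a
separate result, which we neither use nor reprove.

Several ingredients are borrowed. The use of derivations of the
Dolbeault algebra, and of gauge translates of the ideal of forms
vanishing on a submanifold, comes from \cite[Section~5]{Ma07}.
Liftings are an Artinian analogue of the transversely holomorphic
trivializations of \cite{Cl,BC}. Lemma~\ref{lem gauge} is a standard
induction (cf.\ \cite{GM}), and the two facts about paths used in
Section~\ref{sec pair} occur in \cite{FM} and
\cite[Section~6]{Ia08}. For a single manifold,
Proposition~\ref{prop KS} is the classical Kodaira--Spencer
description of deformations (cf.\ \cite[Theorem~II.7.3]{Ia06}). All of
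these are proved below in the form we need. The new step is
Section~\ref{sec graph}.

\section{Notation}

The ground field is $\C$. Manifolds are complex, Hausdorff and second
countable. We denote by $\Art$ the category of local Artinian
$\C$-algebras with residue field $\C$, and we fix $A\in\Art$ with
maximal ideal $\m$.

For a manifold $X$, let $\Theta_X$ be the holomorphic tangent bundle,
$\shA_X^{0,*}$ the sheaf of smooth $(0,*)$-forms, and
$\Ombar_X=\ker\de\subset\shA_X^{0,*}$ the subsheaf of antiholomorphic
forms, functions included. The global $(0,*)$-forms with values in a
bundle $V$ are denoted by $A_X^{0,*}(V)$. We put
\[
\shB_X=\shA_X^{0,*}\otimes A,
\]
and extend $\debar$ and pull-backs $A$-linearly.

A \emph{deformation} of $X$ is a complex space $X_A$, flat over
$\Spec A$, whose closed fibre is identified with $X$. A deformation of
$f:X\to Y$ is a morphism $X_A\to Y_A$ over $\Spec A$ which extends
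$f$. The set $\Def(f)(A)$ consists of these morphisms, up to
isomorphisms of the deformations $X_A$ and $Y_A$.

Besides Taylor's theorem and partitions of unity, we use three
textbook facts (see \cite{GH} for the first and \cite{Fi} for the
others).
\begin{enumerate}
\item[(F1)] On a polydisc, every $\debar$-closed $(0,1)$-form is
$\debar$-exact.
\item[(F2)] Morphisms from a complex space $S$ to $\C^s$ correspond
bijectively, by pulling back the coordinates, to $s$-tuples in
$\Gamma(S,\shO_S)$.
\item[(F3)] Every deformation of a manifold over $A$ is locally
isomorphic to the trivial one.
\end{enumerate}

\section{Background}

For a DGLA $E$, we write $\MC_E(A)$ for the set of
$x\in E^1\otimes\m$ with $dx+\frac12[x,x]=0$. For such an $x$, the
operator $d_x=d+[x,-]$ has square zero. The group
$G_E=\exp(E^0\otimes\m)$ acts on $\MC_E(A)$ by
\begin{equation}\label{eq gauge}
e^a*x=x-\sum_{k\ge0}\frac{[a,-]^k}{(k+1)!}\,(d_xa),
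\end{equation}
and $\Def_E(A)$ is the set of orbits. The operator applied to $d_xa$
in \eqref{eq gauge} is unipotent, so $e^a*x=x$ if and only if
$d_xa=0$.

\begin{lem}\label{lem gauge}
Let $I\subset E$ be a differential graded ideal with $H^1(I)=0$. If
$x,y\in\MC_E(A)$ and $x-y\in I^1\otimes\m$, then $y=\tau*x$ for some
$\tau\in G_I$.
\end{lem}

\begin{proof}
Suppose that $v=x-y\in I^1\otimes\m^k$, with $k\ge1$. Then
$dv=-\frac12[x+y,v]$ vanishes modulo $\m^{k+1}$. Hence $v\equiv da$
modulo $\m^{k+1}$ for some $a\in I^0\otimes\m^k$, and
\eqref{eq gauge} gives $e^a*x-y\in I^1\otimes\m^{k+1}$. Replace $x$ by
$e^a*x$ and repeat until $\m^k=0$.
\end{proof}

\begin{exe}
The Kodaira--Spencer algebra is $KS_X=A_X^{0,*}(\Theta_X)$. As in
\cite{Ia08}, its differential is $d=-\debar$, and its bracket extends
that of vector fields $\Ombar_X$-bilinearly. An element
$a=\sum_i a_i\,\de/\de z_i$ of degree $r$ acts on $\shA_X^{0,*}$ by
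the holomorphic Lie derivative
\[
a(\psi\,d\bar z_K)=(-1)^r\sum_i
\frac{\de\psi}{\de z_i}\,a_i\wedge d\bar z_K.
\]
This is a derivation which kills $\Ombar_X$. Since
$a(z_i)=(-1)^ra_i$, the action is faithful, and we identify $a$ with
its derivation. The bracket then becomes the graded commutator, and
$da=[\debar,a]$.

In particular, $G_X:=G_{KS_X}$ is a group of automorphisms of
$\shB_X$. For $x\in\MC_{KS_X}(A)$ put $D_x=\debar+x$. Since
$[a,D_x]=-d_xa$ for $a$ of degree zero, formula \eqref{eq gauge} reads
\begin{equation}\label{eq conj}
D_{\alpha*x}=\alpha D_x\alpha^{-1},\qquad \alpha\in G_X.
\end{equation}
\end{exe}

\section{The DGLA of a pair of morphisms}\label{sec pair}

In this section $h:L\to M$ and $g:N\to M$ are arbitrary morphisms of
DGLAs. We define $\hil$ by \eqref{eq H}, where
$M[t,dt]=\C[t,dt]\otimes M$ and evaluation at $0$ or $1$ sends $dt$ to
zero. For $\xi\in\MC_M(A)$, let
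\[
\Stab_A(\xi)=\{e^{d_\xi b}\mid b\in M^{-1}\otimes\m\}.
\]

\begin{dhef}[\cite{Ia08}]
The set $\MC_{(h,g)}(A)$ consists of the triples
$(l,n,\sigma)\in\MC_L(A)\times\MC_N(A)\times G_M$ with
$g(n)=\sigma*h(l)$. The set $\Def_{(h,g)}(A)$ is its quotient by the
relation
\begin{equation}\label{eq rel}
(l,n,\sigma)\sim
\bigl(\lambda*l,\ \nu*n,\ g(\nu)\,\eta\,\sigma\,h(\lambda)^{-1}\bigr),
\end{equation}
where $\lambda\in G_L$, $\nu\in G_N$ and $\eta\in\Stab_A(g(n))$.
\end{dhef}

For $\sigma=e^a\in G_M$, we write
$\sigma^{\pm t}=e^{\pm ta}\in G_{M[t,dt]}$.

\begin{prop}\label{prop pair}
The map $\kappa(l,n,\sigma)=(l,n,\sigma^{-t}*g(n))$ induces an
isomorphism of functors $\Def_{(h,g)}\to\Def_{\hil}$.
\end{prop}

\begin{proof}
The map $\kappa$ takes values in $\MC_{\hil}(A)$ and is natural in
$A$. The gauge group of $\hil$ consists of the
$(\lambda,\nu,\mu)\in G_L\times G_N\times G_{M[t,dt]}$ with
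$\mu(0)=g(\nu)$ and $\mu(1)=h(\lambda)$.

\emph{Every orbit meets the image of $\kappa$.} Let
$(l,n,\zeta)\in\MC_{\hil}(A)$. The kernel of evaluation at $0$ is an
ideal of $M[t,dt]$, and it is contracted by $\int_0^t$. By
Lemma~\ref{lem gauge}, $\zeta=\tau*g(n)$ with $\tau(0)=1$. Put
$\sigma=\tau(1)^{-1}$. Then $(l,n,\sigma)\in\MC_{(h,g)}(A)$, and
$(1,1,\sigma^{-t}\tau^{-1})$ carries $(l,n,\zeta)$ to
$\kappa(l,n,\sigma)$.

\emph{The two equivalence relations agree.} Take two triples
$(l,n,\sigma)$ and $(\lambda*l,\nu*n,\rho)$ in $\MC_{(h,g)}(A)$, and
put $\xi=g(n)$. For $\mu\in G_{M[t,dt]}$, make the invertible
substitution $\tau=g(\nu)^{-1}\rho^t\mu\,\sigma^{-t}$. Then
$(\lambda,\nu,\mu)$ lies in the gauge group of $\hil$ and carries the
image of the first triple to that of the second if and only if
\[
\tau(0)=1,\qquad \tau*\xi=\xi,\qquad
\rho=g(\nu)\,\tau(1)\,\sigma\,h(\lambda)^{-1}.
\]
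In view of \eqref{eq rel}, it remains to see that the values $\tau(1)$
allowed by the first two conditions form the set $\Stab_A(\xi)$. Write
$\tau=e^c$ with $c=c_0(t)+dt\,c_1(t)$. The two conditions mean that
$c_0(0)=0$ and $d_\xi c=0$. The coefficient of $dt$ in the last
equation gives $\dot c_0=d_\xi c_1$, so
$c(1)=d_\xi\int_0^1c_1(t)\,dt$. Conversely, for
$b\in M^{-1}\otimes\m$, the element $c=d_\xi(tb)$ satisfies both
conditions and has $c(1)=d_\xi b$.
\end{proof}

\section{Liftings of holomorphic maps}

\begin{dhef}
A \emph{lifting} of a holomorphic map $u:X\to Y$ is a morphism of
sheaves of graded $A$-algebras $\Phi:u^{-1}\shB_Y\to\shB_X$ which is
congruent to $u^*$ modulo $\m$ and equal to $u^*$ on $\Ombar_Y$.
\end{dhef}

No compatibility with differentials is required. Liftings can be
composed, and every element of $G_X$ is a lifting of $\id_X$.

\begin{lem}\label{lem Taylor}
Suppose that $Y$ is open in $\C^s$, with coordinates $w_1,\dots,w_s$.
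\begin{enumerate}
\item[(i)] Given $\varphi_1,\dots,\varphi_s\in\Gamma(X,\shB_X^0)$ with
$\varphi_i\equiv u^*w_i$ modulo $\m$, there is a unique lifting $\Phi$
of $u$ with $\Phi(w_i)=\varphi_i$.
\item[(ii)] Let $x\in\MC_{KS_X}(A)$ and $y\in\MC_{KS_Y}(A)$. If
$\delta=\Phi D_y-D_x\Phi$ kills $w_1,\dots,w_s$, then $\delta=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\varepsilon_i=\varphi_i-u^*w_i$ and, in multi-index notation,
\begin{equation}\label{eq Taylor}
\Phi(\psi\,d\bar w_K)=\sum_R\frac{\varepsilon^R}{R!}\,
u^*\Bigl(\frac{\de^{|R|}\psi}{\de w^R}\,d\bar w_K\Bigr).
\end{equation}
The sum is finite, and it is multiplicative by the Leibniz rule. It
defines a lifting with $\Phi(w_i)=\varphi_i$.

Now let $\Phi$ be any lifting. Then $\delta$ is a derivation along
$\Phi$, and it kills $\Ombar_Y$, where it equals
$u^*\debar-\debar u^*$. Fix $o\in X$, let $\mathfrak n$ be the ideal of
germs of smooth functions vanishing at $u(o)$, and choose $k$ with
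$\m^k=0$. The elements of $\Phi(\mathfrak n)$ have their values at $o$
in $\m$, so those of $\Phi(\mathfrak n^{k+1})$ and
$\delta(\mathfrak n^{k+1})$ vanish at $o$. By Taylor's theorem, every
germ $\psi$ is a polynomial in the $w_i,\bar w_i$ modulo
$\mathfrak n^{k+1}$. Hence the value of $\Phi(\psi\,d\bar w_K)$ at $o$
is determined by the $\Phi(w_i)$, and that of
$\delta(\psi\,d\bar w_K)$ is zero if all $\delta(w_i)$ are zero. Since
$o$ is arbitrary, this proves uniqueness and (ii).
\end{proof}

\begin{lem}\label{lem trans}
Let $F:X\to Z$ be a closed embedding of manifolds. Every lifting of
$F$ has the form $F^*\sigma$ with $\sigma\in G_Z$. In particular, the
liftings of $\id_X$ are exactly the elements of $G_X$.
\end{lem}

\begin{proof}
Let $\Psi$ be a lifting with $\Psi\equiv F^*$ modulo $\m^k$, where
$k\ge1$. Modulo $\m^{k+1}$, the difference $\Psi-F^*$ is a derivation
along $F^*$ which kills $\Ombar_Z$. It is therefore given by a smooth
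section of $F^*\Theta_Z\otimes\m^k/\m^{k+1}$, namely
$\sum_i\varepsilon_i\,\de/\de w_i$ in the notation of
\eqref{eq Taylor}. By a partition of unity, this section is induced by
some $a\in KS_Z^0\otimes\m^k$. Then $\Psi e^{-a}\equiv F^*$ modulo
$\m^{k+1}$. Repeat until $\m^k=0$.
\end{proof}

For $x\in\MC_{KS_X}(A)$, let
$\shO_x=\ker(D_x:\shB_X^0\to\shB_X^1)$ and $X_x=(X,\shO_x)$. Reduction
modulo $\m$ gives a map $\shO_x\to\shO_X$.

\begin{prop}\label{prop KS}
Let $u:X\to Y$ be holomorphic, $x\in\MC_{KS_X}(A)$ and
$y\in\MC_{KS_Y}(A)$.
\begin{enumerate}
\item[(i)] $X_x$ is a deformation of $X$, and its formation commutes
with base change in $A$.
\item[(ii)] Restriction to $\shO_y$ is a bijection from the liftings
$\Phi$ of $u$ with $\Phi D_y=D_x\Phi$ to the morphisms $X_x\to Y_y$
over $\Spec A$ which extend $u$.
\item[(iii)] Restriction is a bijection from
$\{\alpha\in G_X\mid\alpha*x=x'\}$ to the isomorphisms of deformations
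$\shO_x\to\shO_{x'}$.
\item[(iv)] Every deformation of $X$ is isomorphic to some $X_x$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) On a coordinate polydisc $U$ we have $H^1(KS_U)=0$ by (F1). So
Lemma~\ref{lem gauge} gives $x|_U=\alpha*0$ with $\alpha\in G_U$, and
by \eqref{eq conj} $\alpha$ maps $\shO_U\otimes A$ isomorphically onto
$\shO_x|_U$. Both assertions follow.

(ii) Both sets are the global sections of sheaves on $X$, and
restriction is a morphism of sheaves. We may therefore shrink $X$ and
$Y$ so that $Y$ is open in $\C^s$, $x=\alpha*0$ and $y=\beta*0$.
Replacing $\Phi$ by $\alpha^{-1}\Phi\beta$, we may assume that $x=0$
and $y=0$. By Lemma~\ref{lem Taylor} and (F2), both sets are then
identified with the tuples $\varphi_i\equiv u^*w_i$ such that
$\debar\varphi_i=0$.

(iii) Apply (ii) to $\id_X$, and use Lemma~\ref{lem trans} and
\eqref{eq conj}.

(iv) By (F3), a deformation $X_A$ has trivializations
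$\iota_i:\shO_{X_A}|_{U_i}\to\shO_{U_i}\otimes A$ on a locally finite
open cover. By (iii), $\iota_i\iota_j^{-1}$ extends uniquely to an
element $\theta_{ij}\in G_{U_i\cap U_j}$ with $\theta_{ij}*0=0$. By
uniqueness, the $\theta_{ij}$ form a cocycle.

Any cocycle with values in these groups is a coboundary. Indeed,
suppose that $\theta_{ij}\equiv1$ modulo $\m^k$. Take a partition of
unity $\chi_l$ subordinate to the cover and set
$a_i=\sum_l\chi_l\log\theta_{il}$. Modulo $\m^{k+1}$ we have
$a_i-a_j\equiv\log\theta_{ij}$, and so
$e^{-a_i}\theta_{ij}e^{a_j}\equiv1$. Iterating, we obtain
$\theta_{ij}=\alpha_i^{-1}\alpha_j$ with $\alpha_i\in G_{U_i}$.

The elements $\alpha_i*0$ now glue to some $x\in\MC_{KS_X}(A)$, and
the maps $\alpha_i\iota_i$ glue to an isomorphism
$\shO_{X_A}\to\shO_x$.
\end{proof}

The four statements together give the following description of
$\Def(f)$.

\begin{cor}\label{cor triples}
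Naturally in $A$, the set $\Def(f)(A)$ is the set of triples
$(x,y,\Phi)$, where $x\in\MC_{KS_X}(A)$, $y\in\MC_{KS_Y}(A)$ and
$\Phi$ is a lifting of $f$ with $\Phi D_y=D_x\Phi$, modulo the action
of $G_X\times G_Y$ given by
\[
(\alpha,\beta)\cdot(x,y,\Phi)=
(\alpha*x,\ \beta*y,\ \alpha\Phi\beta^{-1}).
\]
\end{cor}

\section{The graph and the deformations of a holomorphic map}
\label{sec graph}

We return to the DGLAs \eqref{eq data}. Let $p:Z\to X$ and $q:Z\to Y$
be the projections and $F=(\id,f):X\to Z$ the embedding with image
$\Gamma$. We work along $\Gamma$, that is, in the sheaf
$F^{-1}\shB_Z$, and put
\[
\shJ=\ker(F^*:F^{-1}\shB_Z\to\shB_X).
\]
This ideal is stable under $\debar$. The definition of $g$ gives the
identities of operators
\begin{equation}\label{eq g}
g(a,b)\circ p^*=p^*\circ a,\qquad g(a,b)\circ q^*=q^*\circ b.
\end{equation}

\begin{lem}\label{lem stab}
A homogeneous $a\in M\otimes\m$ lies in $L\otimes\m$ if and only if
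$a(\shJ)\subset\shJ$. The stabilizer of $\shJ$ in $G_M$ is $G_L$.
\end{lem}

\begin{proof}
Choose local coordinates $z_i,v_j$ with $\Gamma=\{v=0\}$, and write
$a=\sum a_i\,\de/\de z_i+\sum b_j\,\de/\de v_j$. Membership in
$L\otimes\m$ means that all $b_j$ lie in $\shJ$. In that case $a$
preserves $\shJ$, because the $\de/\de z_i$ commute with $F^*$.
Conversely, if $a$ preserves $\shJ$, then $b_j=\pm a(v_j)\in\shJ$. The
second assertion follows because, for $a$ of degree zero, $e^{\pm a}$
are polynomials in $a$ and $a$ is a polynomial in $e^a$.
\end{proof}

For $\sigma\in G_M$, the composite $F^*\sigma^{-1}p^*$ is a lifting of
$\id_X$, so it belongs to $G_X$ by Lemma~\ref{lem trans}. Therefore
\eqref{eq formula} defines a lifting $\Phi_\sigma$ of $f$.

\begin{prop}\label{prop graph}
Let $\sigma\in G_M$, $(\alpha,\beta)\in G_N$ and $(x,y)\in\MC_N(A)$.
\begin{enumerate}
\item[(i)] The map $\sigma\mapsto\Phi_\sigma$ induces a bijection from
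$G_M/G_L$ to the set of liftings of $f$.
\item[(ii)] $\Phi_{g(\alpha,\beta)\sigma}=\alpha\,\Phi_\sigma\,\beta^{-1}$.
\item[(iii)] $\sigma^{-1}*g(x,y)\in L^1\otimes\m$ if and only if
$\Phi_\sigma D_y=D_x\Phi_\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\Phi$ be a lifting of $f$. There is a unique lifting
$\widehat\Phi$ of $F$ with
\[
\widehat\Phi\,p^*=\id,\qquad \widehat\Phi\,q^*=\Phi.
\]
Indeed, locally this is Lemma~\ref{lem Taylor}(i) in product
coordinates, and the local solutions glue by uniqueness. The first
equation gives a splitting
\begin{equation}\label{eq split}
F^{-1}\shB_Z=p^*(\shB_X)\oplus\ker\widehat\Phi,
\end{equation}
for which $\widehat\Phi$ is the first projection. So
$\ker\widehat\Phi$ determines $\Phi$. By uniqueness,
\begin{equation}\label{eq kernel}
\widehat{\Phi}_\sigma=(F^*\sigma^{-1}p^*)^{-1}F^*\sigma^{-1},
\qquad\text{whence}\qquad
\ker\widehat{\Phi}_\sigma=\sigma(\shJ).
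\end{equation}
Thus $\Phi_\sigma=\Phi_\rho$ if and only if
$\sigma(\shJ)=\rho(\shJ)$, which by Lemma~\ref{lem stab} means that
$\sigma G_L=\rho G_L$. For surjectivity, Lemma~\ref{lem trans} allows
us to write $\widehat\Phi=F^*\sigma^{-1}$, and then
$\Phi=\Phi_\sigma$.

(ii) By \eqref{eq g}, we have $g(\alpha,\beta)^{-1}p^*=p^*\alpha^{-1}$
and $g(\alpha,\beta)^{-1}q^*=q^*\beta^{-1}$. Substitute these in
\eqref{eq formula}.

(iii) Put $\Phi=\Phi_\sigma$, $D=D_{g(x,y)}$ and
$\delta=\widehat\Phi D-D_x\widehat\Phi$. By \eqref{eq g},
\[
\delta p^*=0,\qquad \delta q^*=\Phi D_y-D_x\Phi.
\]
Therefore
\begin{align*}
\sigma^{-1}*g(x,y)\in L^1\otimes\m
&\iff \sigma^{-1}D\sigma(\shJ)\subset\shJ
&&\text{by \eqref{eq conj} and Lemma~\ref{lem stab}}\\
&\iff \delta(\ker\widehat\Phi)=0
&&\text{by \eqref{eq kernel}}\\
&\iff \delta=0
&&\text{by \eqref{eq split}}\\
&\iff \delta q^*=0
&&\text{by Lemma~\ref{lem Taylor}(ii)}.
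\end{align*}
The last two steps use $\delta p^*=0$, and Lemma~\ref{lem Taylor} is
applied in product coordinates.
\end{proof}

\begin{teo}[Theorems A and B]
Let $f:X\to Y$ be a holomorphic map of complex manifolds. There are
isomorphisms of functors
\[
\Def_{\hil}\xleftarrow{\ \kappa\ }\Def_{(h,g)}
\xrightarrow{\ \gamma\ }\Def(f),
\]
where $\gamma$ sends $(l,(x,y),\sigma)$ to the morphism $X_x\to Y_y$
defined by $\Phi_\sigma$.
\end{teo}

\begin{proof}
For $\kappa$ this is Proposition~\ref{prop pair}. Since $h$ is an
inclusion, an element of $\MC_{(h,g)}(A)$ amounts to a pair
$(x,y)\in\MC_N(A)$ and an element $\sigma\in G_M$ such that
$l=\sigma^{-1}*g(x,y)$ lies in $L^1\otimes\m$. Since $M^{-1}=0$, the
relation \eqref{eq rel} becomes
\[
(x,y,\sigma)\sim
(\alpha*x,\ \beta*y,\ g(\alpha,\beta)\,\sigma\lambda^{-1}),
\qquad(\alpha,\beta)\in G_N,\quad\lambda\in G_L.
\]
By Proposition~\ref{prop graph}(i) and (iii), the quotient by $G_L$ is
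the set of triples $(x,y,\Phi)$ of Corollary~\ref{cor triples}. By
(ii), the remaining action of $G_N=G_X\times G_Y$ is the action in
that corollary. Hence $\gamma$ is well defined and bijective. It is
natural in $A$ because \eqref{eq formula} commutes with extension of
scalars.
\end{proof}

\begin{oss}
The isomorphism $\gamma$ is the one of \cite[Theorem~5.11]{Ia08}.
Indeed, $p^*$ and $q^*$ identify $Z_{g(x,y)}$ with
$X_x\times_{\Spec A}Y_y$, as one sees after trivializing $x$ and $y$
locally. Under this identification, $\widehat\Phi_\sigma$ restricts to
the graph embedding of the deformed map. By \eqref{eq kernel}, the
ideal of the graph along $\Gamma$ is
$F^{-1}\shO_{g(x,y)}\cap\sigma(\shJ)$, which is the ideal used there
to define $\gamma$.
\end{oss}

\end{document}
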